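\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\opt}{\mathsf{Opt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Bundle Before You Buy: Network Design and\\ Energy Efficient Routing with Arbitrary Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study network design with hard, non-uniform capacities. Given a graph with node costs, node capacities and $k$ unit requests, the task is to buy a cheapest subgraph that routes all requests at the same time. Poly-logarithmic bicriteria approximations are known when the capacities are equal, and the general case was left open. We determine its approximability up to a factor $k^{\eps}$. In undirected graphs, for every $1\le\gamma\le\sqrt k$, we obtain cost ratio $\tO(k^{1/2+\eps}/\gamma)$ with congestion $\tO(\gamma)$. Conversely, the product of cost ratio and congestion cannot be reduced to $k^{1/2-\eps}$ unless 3SAT has an $\exp(n^{1-\delta})$-time algorithm. With congestion $1+\eps$ we obtain cost ratio $\tO(k^{1/2+\eps})$ even in directed graphs, matching the exponent known for the uncapacitated directed Steiner forest problem. The same method gives an $\tO(m^{1/2+\eps})$ ratio for fixed-charge multicommodity network design with $m$ arcs and polynomially related demands.

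These results also settle energy-efficient routing with heterogeneous routers. If router $v$ draws power $\sigma_v+\xi_v x^{\alpha}$ at load $x>0$, then, under the same hypothesis, the best approximation ratio is $k^{(\alpha-1)/(2\alpha)}$ up to a factor $k^{\eps}$.
\end{abstract}

\section{Introduction}

In capacitated network design, one buys network elements at fixed prices, and each element bought can carry a limited amount of traffic. The fixed prices reward sharing and the capacities forbid too much of it. This is a basic model in telecommunications and logistics~\cite{MW84}. Almost all of its approximation theory for concurrent traffic assumes that every element has the same capacity. In this paper we remove that assumption.

An instance of \emph{node-capacitated network design} is an undirected graph in which node $v$ has cost $c_v\ge0$ and capacity $q_v\ge1$, together with $k$ requests $(s_i,t_i)$ of unit demand. Pairs may repeat, so integer demands are allowed and $k$ is the total demand. A solution is a set of nodes whose induced subgraph carries all requests concurrently within the capacities. We write $\opt$ for the least cost of a solution when flows may be split. A \emph{$(\beta,\gamma)$ approximation} has cost at most $\beta\cdot\opt$ and \emph{congestion} at most $\gamma$, meaning that the load of each node $v$ is at most $\gamma q_v$. In \emph{directed capacitated network design} the graph is directed, and the costs $c_e$ and capacities $q_e\ge1$ are on arcs.

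Krishnaswamy, Nagarajan, Pruhs and Stein~\cite{KNPS} gave an $(O(\log^4n),O(\log^{10}n))$ approximation for the node-capacitated problem with equal capacities. Their algorithm groups the terminals into clusters whose demand is about one capacity. They asked what can be done with non-uniform capacities, where no single cluster size is appropriate.

The question matters for their application as well. In \emph{energy-efficient routing}, each request is assigned one path. A router $v$ with load $x>0$ draws power $\sigma_v+\xi_vx^\alpha$, where $\alpha>1$ is a constant, and an idle router draws none. The goal is to minimize total power. A router is most efficient at load about $(\sigma_v/\xi_v)^{1/\alpha}$, which acts as its capacity. The poly-logarithmic approximation of~\cite{KNPS} needs this quantity to be the same at all routers. We allow arbitrary $\sigma_v,\xi_v\ge0$.

\medskip\noindent\emph{Preliminary simplifications.}
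The directed problem contains the node-capacitated one. Replace each node by an arc with its cost and capacity, and replace each edge by two free arcs of capacity $k$. Undirected edges with costs and capacities are handled by subdividing them first. We let $n$ bound the numbers of nodes, edges and requests. Throughout, $\eps>0$ is a constant, and $\tO(\cdot)$ hides a power of $\log n$ that may depend on $\eps$ and $\alpha$. All algorithms are randomized, run in time $n^{O(1/\eps)}$ times a polynomial in the input length, and succeed with high probability.

\subsection{Our Results and Techniques}

Our first result concerns the most general model.

\begin{theorem}\label{thm:dir}
There is an $(\tO(k^{1/2+\eps}),\,1+\eps)$ approximation algorithm for directed capacitated network design.
\end{theorem}

The routing here is splittable. Randomized rounding~\cite{RT87} makes it unsplittable with congestion $O(\log n/\log\log n)$. Without capacities the problem is directed Steiner forest, for which the best ratio in terms of $k$ is $k^{1/2+\eps}$~\cite{CEGS}. So capacities cost nothing in the exponent.

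In undirected graphs, cost can be traded for congestion.

\begin{theorem}\label{thm:undir}
For every $1\le\gamma\le\sqrt k$, there is an $(\tO(k^{1/2+\eps}/\gamma),\,O(\gamma\log^4 2k))$ approximation algorithm for node-capacitated network design. It routes every request on a single path.
\end{theorem}

We show that this entire trade-off is optimal. The assumption we use is weaker than the randomized Exponential Time Hypothesis~\cite{IPZ}. An assumption of this kind is used under the name Almost-ETH in~\cite{Barriers}.

\begin{hypothesis}\label{hyp}
There is no $\delta>0$ for which 3SAT with $n_0$ clauses has a bounded-error randomized algorithm running in time $\exp(O(n_0^{1-\delta}))$.
\end{hypothesis}

\begin{theorem}\label{thm:hard}
Under Hypothesis~\ref{hyp}, node-capacitated network design has no randomized polynomial-time $(\beta,\gamma)$ approximation with $\beta,\gamma\ge1$ and $\beta\gamma\le k^{1/2-\eps}$. This holds for a single source and sink, costs in $\{0,1\}$, and $k\ge2^{(\log n)^c}$, where $c>0$ depends only on $\eps$.
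\end{theorem}

On these instances every power of $\log n$ is $k^{o(1)}$, so the factors hidden in $\tO$ do not affect the comparison. Poly-logarithmic guarantees are also impossible under the weaker assumption that NP has no quasi-polynomial algorithms (Appendix~\ref{app:lc}). For energy we obtain a different exponent.

\begin{theorem}\label{thm:energy}
Energy-efficient routing has an $\tO(k^{(\alpha-1)/(2\alpha)+\eps})$-approximation algorithm. Under Hypothesis~\ref{hyp}, it has no $k^{(\alpha-1)/(2\alpha)-\eps}$-approximation algorithm, even when $k\ge2^{(\log n)^c}$.
\end{theorem}

Thus the exponent is $1/4$ for quadratic power and $1/3$ for cubic power. Finally, our method covers the standard fixed-charge formulation, with arbitrary positive demands and capacities and with per-unit routing costs.

\begin{theorem}\label{thm:general}
Fixed-charge multicommodity network design on a digraph with $m$ arcs has an $(\tO(m^{1/2+\eps})\log 2\Delta,\,1+\eps)$ approximation algorithm, where $\Delta$ is the ratio of the largest demand to the smallest.
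\end{theorem}

To explain the algorithms, consider the natural linear program (LP). It charges $c_e/w$ per unit of flow to an arc that is used at volume $w$. This is unsound when thin arcs elsewhere prevent $w$ units from reaching $e$ together. We therefore let the LP move flow in chunks of size $w$ only on arcs that are wide enough, or on \emph{bundles}. A bundle is a flow of smaller chunks between two vertices, spread widely enough to carry $w$ units. Nesting this definition a constant number of times gives a polynomial-size LP, and repeated sampling rounds it with poly-logarithmic loss.

The main work is to show that this LP has a cheap solution. We cut the optimal flow paths at nested random sets of vertices. Subpaths with the same two ends form a bundle if there is enough flow on them. The others are lengthened to the next set, and we pay for the arcs they swallow. If the flow has cutwidth $K$, a counting argument shows that little flow is ever lengthened, and the total loss is about $\sqrt K$. A single-commodity flow has cutwidth $k$ because it can be made acyclic. A multicommodity flow cannot, but we show that it can be rerouted to have cutwidth $\tO(k)$. See \S\ref{sec:bundle} and \S\ref{sec:dir}.

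For Theorem~\ref{thm:undir}, congestion $\gamma$ makes bundles easier to form and divides the loss by $\gamma$ for a single commodity. A cut-matching game then reduces undirected multicommodity design to $O(\log^4 k)$ single-commodity instances (\S\ref{sec:undir}). For Theorem~\ref{thm:hard}, we construct a graph of algebraic labels. It contains $K_{N,N}$ if a formula is satisfiable. Otherwise, every small subgraph that a flow can use has average degree $O(N^\eps)$ (\S\ref{sec:hard}).

\subsection{Related Work}

Poly-logarithmic bicriteria algorithms for equal capacities are given in~\cite{AAZ,AIK} for edges and in~\cite{KNPS} for nodes. For heterogeneous energy functions, Emek et al.~\cite{EKLS} obtained the ratio $O(1+\max_v(\sigma_v/\xi_v)^{1/\alpha})$, and Nagarajan and Wang~\cite{NW} matched it online. This bound does not depend on $k$, but it can be linear in $k$ or larger. For concurrent flows with arbitrary capacities, we know of no earlier guarantee of the form $k^{1-\Omega(1)}$ or $m^{1-\Omega(1)}$, even with poly-logarithmic congestion.

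The single-pair problem with exact capacities is known as fixed-cost flow. It has a $k$-approximation~\cite{Krumke} and is Label Cover hard in directed~\cite{EKS} and undirected~\cite{CKLN} graphs. Capacitated survivable network design, where each pair is routed in isolation, is studied in~\cite{CFLP,CCKK,HKKN}. When any number of copies of an element may be bought, the problem becomes buy-at-bulk design. That problem has poly-logarithmic approximations in undirected graphs~\cite{CHKS,GH} and a ratio of about $k^{1/2+\eps}$ in directed graphs~\cite{Anto}. For directed Steiner forest, Dinur and Manurangsi~\cite{DM} proved $k^{1/4-o(1)}$ hardness under ETH. Manurangsi, Rubinstein and Schramm~\cite{MRS} reached the exponent $1/2$ under an average-case planted clique hypothesis.

We borrow several ideas. A constant number of volume levels is the device behind height reduction for directed Steiner tree~\cite{Zel,Charikar}. Square-root bounds on unions of shortest paths go back to Coppersmith and Elkin~\cite{CE}. The width of undirected graphs covered by few shortest paths is studied in~\cite{DFPT,Baste}, and cuts that directed shortest paths cross rarely appear in~\cite{LRS}. Our cutwidth bound uses directed region growing~\cite{LR,Seymour}. The cut-matching game is due to~\cite{KRV}, its entropy potential to~\cite{KKOV}, and it was applied to equal capacities in~\cite{AAZ}. The hardness proof uses standard arithmetization~\cite{PS,BS}, the near-transitivity idea of Raz and Safra~\cite{RS}, and the expansion of maximally dense subgraphs as in~\cite{Tomon}.

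\section{Bundled Flows}\label{sec:bundle}

This section sets up the LP used by all our algorithms. The input is a digraph $\cG=(V,E)$ of size $O(n)$ with costs $c_e\ge0$ and \emph{widths} $U_e\ge1$, a set $\Pi$ of ordered pairs of distinct vertices, and a value $1\le k\le n$. Fix a constant integer $h$, and put $M=\lceil k^{1/h}\rceil$ and $w_j=M^j$ for $0\le j\le h$. An $a$--$b$ flow is a nonnegative arc vector satisfying the conservation constraints. It may contain cycles.

We work with triples $(\theta,f,z)$, consisting of a \emph{value} $\theta\ge0$, a \emph{load} $f\in\mathbb R_{\ge0}^E$ and a \emph{price} $z\ge0$.

\begin{definition}[Routes and Bundles]
For $a\ne b$, the cones $\cP_j(a,b)$ of \emph{routes} and $\cB_j(a,b)$ of \emph{bundles} are defined by induction on $j$. There are no bundles at level $0$. For $j\ge1$,
\[
\cB_j(a,b)=\{(\theta,f,z)\in\cP_{j-1}(a,b):\ w_j f\le\theta U\}.
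\]
A route in $\cP_j(a,b)$ is given by amounts $\theta_e\ge0$ on the arcs with $U_e\ge w_j$, and, if $j\ge1$, a bundle $(\theta_{xy},f_{xy},z_{xy})\in\cB_j(x,y)$ for each ordered pair $x\neq y$. Regarding each bundle as an extra arc, the amounts $\theta_e,\theta_{xy}$ must form an $a$--$b$ flow, whose value is $\theta$. The load and price are
\[
f=\sum_e\theta_e\one_e+\sum_{x,y}f_{xy},\qquad z=\sum_e\theta_e\frac{c_e}{w_j}+\sum_{x,y}z_{xy}.
\]
\end{definition}

By induction, the load of a route is an $a$--$b$ flow of value $\theta$ in $\cG$. Routes with the same ends can be added and scaled. Routes of equal value in $\cP_j(a,b)$ and $\cP_j(b,b')$, with $b'\ne a$, can be \emph{concatenated} by adding loads and prices. Also $\cB_j(a,b)$ lies in both $\cP_{j-1}(a,b)$ and $\cP_j(a,b)$.

A \emph{plan} consists of one route in $\cP_j(\pi)$ for each $0\le j\le h$ and $\pi\in\Pi$, with total value $k$ and total load at most $U$. Its load and price are the sums over its routes. Unfolding the definition describes all plans by an LP of size $n^{O(h)}$.

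\subsection{Existence of a Good Plan}

Let $\cW$ be a family of polynomially many simple paths with positive weights. Its load $g_e$ is the weight of the paths using $e$. Its \emph{cutwidth} is the least $K$ such that, in some ordering of the vertices, the load on arcs entering or leaving any prefix is at most $K$. Suppose that the arcs used by $\cW$ have total cost at most $C$, and that at most $N\ge1$ of them have positive cost. We assume $C>0$, since otherwise a plan at level $0$ has price zero. Put $\rho_i=2^iC/n^2$, and let $r=O(\log n)$ be least with $\rho_r>2C$.

\begin{definition}[Skeleton]
A \emph{skeleton} for $\cW$ is a chain $V=Z_0\supseteq Z_1\supseteq\dots\supseteq Z_r=\emptyset$ such that for every $i\ge1$:
\begin{enumerate}
\item[(i)] $|Z_i|=O(\min\{N,\ C\log n/\rho_i\})$.
\item[(ii)] Every subpath with at least two arcs and no interior vertex in $Z_i$ has cost $O(\rho_i)$.
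\item[(iii)] If a path of $\cW$ has an interior vertex in $Z_i$, then both its ends are in $Z_i$.
\end{enumerate}
\end{definition}

The next lemma supplies (i) and (ii). Property (iii) will be arranged separately in each application. Let $\omega(v)$ be the total cost of the used arcs incident to $v$.

\begin{lemma}\label{lem:hit}
There is a chain satisfying (i) such that, for $i\ge1$, every subpath avoiding $Z_i$ has $\omega$-weight less than $\rho_i$. In particular, it satisfies (ii).
\end{lemma}
\begin{proof}
The total $\omega$-weight is at most $2C$. For $1\le i<r$, draw $\Theta(C\log n/\rho_i)$ vertices independently with probability proportional to $\omega$. By a union bound, with positive probability the $i$th sample meets every subpath of weight at least $\rho_i$, for every $i$. Let $Z_i$ be the union of the samples with index at least $i$. The sample sizes decrease geometrically, and at most $2N$ vertices have positive weight, which gives (i). For (ii), every arc of such a subpath is incident to an interior vertex.
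\end{proof}

We allow $\cG$ to have two \emph{special} vertices: $s^*$ with no entering arc and $t^*$ with no leaving arc. An arc incident to neither is \emph{ordinary}.

\begin{lemma}\label{lem:plan}
Suppose that $\cW$ has total weight $k$, load $g\le U$, cutwidth at most $K$ and a skeleton, and that each of its paths joins a pair of $\Pi$. Let $\gamma\ge1$ satisfy $U_e\ge\gamma\max\{1,g_e\}$ on all ordinary arcs. Then there is a plan with load exactly $g$ and price
\[
O(hM\log^2n)\cdot\bigl(1+\min\{N,\sqrt K/\gamma\}\bigr)\cdot C.
\]
\end{lemma}
\begin{proof}
Cutting a path of $\cW$ at its interior vertices in $Z_i$ divides it into \emph{$i$-segments}. The $0$-segments are its arcs and the $r$-segment is the whole path. Two segments of a path are nested or arc-disjoint.

\smallskip\noindent\emph{The state at level $j$.}
Each path is either \emph{retired} or partitioned into segments that we call \emph{pieces}. A retired path holds a route of value $1$ and level at most $j$ between its ends. Each piece is one of the following:
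\begin{itemize}
\item \emph{bare}: a single arc $e$ with $U_e\ge w_j$, counted with load $\one_e$ and, for now, no price;
\item \emph{tied}: it holds a bundle $(1,f,z)\in\cB_j(x,y)$, where $x,y$ are its ends.
\end{itemize}
Pieces have the weight of their path. We maintain that the weighted sum of all loads is $g$, and we track the weighted sum of prices. At level $0$ all arcs are bare.

\smallskip\noindent\emph{Passing to level $j+1$.}
Write $w=w_{j+1}$. A third kind of piece, called \emph{loose}, holds a route of value $1$ in $\cP_j$. First make every tied piece loose, keeping its triple. Also make loose every bare arc with $U_e<w$, giving it the triple $(1,\one_e,c_e/w_j)$. These arcs have $g_e<w$, so this adds at most $MC$ to the price. Then do the following for $i=0,1,\dots,r$.
\begin{enumerate}
\item Retire every path that consists of a single loose piece.
\item Group the loose pieces that are $i$-segments by their ordered pair of ends. Let $(\theta,f,z)$ be the weighted sum of the triples in a group. If $wf\le\theta U$, give every member the triple $(1,f/\theta,z/\theta)\in\cB_{j+1}$ and make it tied. Otherwise the group \emph{fails}.
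\item For each member of a failed group, merge all pieces in the $(i+1)$-segment containing it into one loose piece. Its triple is their concatenation in $\cP_j$, where a bare arc $e$ contributes $(1,\one_e,c_e/w_j)$.
\end{enumerate}
The $(i+1)$-segment in step 3 is a union of pieces because segments are nested or disjoint. All those pieces lie in $\cP_j$, including the ones just tied. Step 2 preserves total load and price. It also makes each member a bundle by itself, so later merges cannot spoil the rest of its group.

At the start of round $i$, every loose piece is an $i'$-segment for some $i'\ge i$. So no loose piece remains after step 1 of round $r$, and we have a valid state at level $j+1$.

\smallskip\noindent\emph{The price of one round.}
Let $X_i$ be the total weight of the members of failed groups in round $i$. The new pieces have total weight at most $X_i$. A new piece that absorbs a bare arc has at least two arcs. By property (ii), step 3 adds $O(X_i\rho_{i+1}/w_j)$ to the price.

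The load of any group is at most $g\le U$, so a failed group has weight less than $w$. Hence $X_0=O(n^2w)$, and round $0$ adds $O(MC)$. Now let $i\ge1$ and $\zeta=|Z_i|$. We claim that
\begin{equation}\label{eq:X}
X_i=O\bigl(\zeta w\,(1+\min\{N,\sqrt K/\gamma\})\bigr).
\end{equation}
No grouped piece is a whole path, so by property (iii) both its ends are in $Z_i$. Thus $X_i\le\zeta^2w=O(N\zeta w)$, which is the first bound.

For the second bound, the failed groups that start at $s^*$ or end at $t^*$ weigh at most $2\zeta w$ in total. Consider the other failed groups. Every tied or loose piece contains an arc of width less than $w$. If $w\le\gamma$, this arc is not ordinary, so there are no other groups.

Suppose $w>\gamma$. By flow conservation, the load of such a group lies on ordinary arcs, where $g\le U/\gamma$. So the group has weight less than $w/\gamma$. Rank $Z_i$ by an ordering of cutwidth $K$, and put $s=\sqrt{K\gamma/w}$. At most $2\zeta s$ groups have ends whose ranks differ by at most $s$, and they weigh at most $2\zeta sw/\gamma$. Fix one prefix cut between each two consecutive vertices of $Z_i$. Each piece of a remaining group crosses more than $s$ of these cuts. The pieces of a path are arc-disjoint, so these groups weigh at most $K\zeta/s$. The sum of the two bounds is $3\zeta\sqrt{Kw/\gamma}\le3\zeta w\sqrt K/\gamma$. This proves~\eqref{eq:X}.

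Since $\zeta\rho_{i+1}=O(C\log n)$, round $i$ adds $O(MC\log n)(1+\min\{N,\sqrt K/\gamma\})$. There are $O(h\log n)$ rounds in all.

\smallskip\noindent\emph{The last level.}
At level $h$, retire each remaining path by concatenating its pieces in $\cP_h$. The bare arcs add $\sum_e g_ec_e/w_h\le C$, because $g_e\le k\le w_h$. The weighted sums of the retired routes form the plan.
\end{proof}

\subsection{Rounding a Plan}

A \emph{barrier} is the set of arcs leaving a set $X\subseteq V$, where no arc enters $X$ and every $(a,b)\in\Pi$ has $a\in X$ and $b\notin X$. The load of an $a$--$b$ flow on a barrier equals its value.

\begin{lemma}\label{lem:round}
Fix $\delta\in(0,1)$. Given a plan with load $f$ and price $z$, we can sample in polynomial time a flow for each pair of $\Pi$, with total load $F$, such that:
\begin{enumerate}
\item[(i)] $\E[F]\le f$, and the expected cost of the support of $F$ is $\tO(z)$.
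\item[(ii)] With high probability, $F_e\le f_e+\delta U_e$ for all $e$.
\item[(iii)] With high probability, $F_e\ge f_e-\delta U_e$ for all $e$ that lie in a barrier.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T=\Theta(\delta^{-2}h\log n)$ be an integer. We define a recursive procedure that takes $(\theta,f',z')\in\cP_j(a,b)$ with $\theta>0$. It either \emph{aborts} and returns zero, or returns an $a$--$b$ flow of value $w_j$. Its output $F'$ will satisfy
\begin{equation}\label{eq:inv}
F'\le2U,\qquad \E[F']\le\frac{w_j}{\theta}f',\qquad \E[c(\operatorname{supp}F')]\le T^j\frac{w_j}{\theta}z'.
\end{equation}
Decompose the flow $(\theta_e,\theta_{xy})$ into simple paths and cycles, and choose a path with probability proportional to its value. Each arc or bundle is on the path with probability at most its amount divided by $\theta$. For an arc $e$ on the path, take the flow $w_j\one_e\le U$. For a bundle on the path, make $TM$ independent calls on its triple at level $j-1$, add the outputs and divide by $T$. Abort if one of these calls aborts, or if the result exceeds $2U$ on some arc.

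Otherwise we have flows $F^1,\dots,F^p\le2U$ of value $w_j$ between consecutive vertices of the path. Every $a$--$b$ cut separates some consecutive pair in the forward direction. So the capacities $\max_iF^i$ admit an $a$--$b$ flow of value $w_j$, which we return. Now~\eqref{eq:inv} follows by induction and linearity of expectation.

For a bundle, the constraint $w_jf_{xy}\le\theta_{xy}U$ shows that the result has mean at most $U$. On arc $e$ it is a sum of independent terms in $[0,2U_e/T]$. By a Chernoff bound, it exceeds $2U_e$ with probability at most $e^{-T/6}$. There are $n^{O(h)}$ recursive calls, so the probability $p_0$ of aborting is an arbitrarily small inverse polynomial.

Let $\theta_{\pi j}$ be the values of the routes in the plan. Put $\Lambda=\sum\theta_{\pi j}/w_j$ and $R=\lceil T\Lambda\rceil$, and note that $\Lambda\ge k/w_h\ge2^{-h}$. Independently $R$ times, choose a route with probability $\theta_{\pi j}/(w_j\Lambda)$, run the procedure, and scale its output by $\Lambda/R\le1/T$. Let $F$ be the sum. By~\eqref{eq:inv}, $\E[F]\le f$ and the expected cost is at most $(R/\Lambda)T^hz\le(T+2^h)T^hz$. This is (i).

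Each $F_e$ is a sum of independent terms in $[0,2U_e/T]$ with mean at most $U_e$. So it is within $\delta U_e/2$ of its mean with high probability, which gives (ii). On a barrier, $f$ has total load $k$ and $\E[F]$ has total load at least $(1-p_0)k$. Since $\E[F]\le f$, every barrier arc has $\E[F_e]\ge f_e-p_0k$. This gives (iii).
\end{proof}

\section{Directed Multicommodity Network Design}\label{sec:dir}

\textbf{Roadmap:} We first reroute the optimal solution so that it has small cutwidth. We then turn the requests into arcs, so that a bundle can contain requests as well as paths.

\subsection{Rerouting to Small Cutwidth}

\begin{lemma}\label{lem:cutwidth}
In an $n$-vertex digraph with arc lengths $\ell_e\in[1,L]$, any family of shortest paths with total weight $k$ has cutwidth $O(k\log^2n\log(nL))$.
\end{lemma}
\begin{proof}
Add an arc of length $nL$ between every ordered pair of vertices. The given paths remain shortest. The diameter of a vertex set is its largest distance in this whole graph. We first show that a set $A$ of diameter at most $D$ has an ordered partition into sets of diameter at most $D/2$, with load $O(k\log^2n)$ on arcs that go from a later part to an earlier one.

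The arcs of a path that lie inside $A$ occur between its first and last vertex in $A$, so their total length is at most $D$. Hence $\sum g_e\ell_e\le kD$ over the arcs inside $A$. Let $\mathrm{vol}(x)$ be the contribution of the arcs at $x$ to this sum.

Start with the single part $A$. Suppose a part $B$ contains $a,b$ with $\dist(a,b)>D/2$. The sets $\{x\in B:\dist(a,x)\le D/4\}$ and $\{x\in B:\dist(x,b)\le D/4\}$ are disjoint. Say the first has at most $|B|/2$ vertices; the other case is symmetric, with arcs and order reversed. Let $B_\rho=\{x\in B:\dist(a,x)\le\rho\}$, let $\chi(\rho)$ be the load from $B_\rho$ to $B\setminus B_\rho$, and put $\nu(\rho)=kD/n+\int_0^\rho\chi$. An arc $e$ is counted by $\chi$ on an interval of length at most $\ell_e$. Therefore
\[
\nu(\rho)\le kD/n+\sum_{x\in B_\rho}\mathrm{vol}(x),\qquad \nu(D/4)\le(n+1)\nu(0).
\]
By the second inequality, some $\rho\le D/4$ has $\chi(\rho)\le4\ln(n+1)\,\nu(\rho)/D$. Replace $B$ by $B\setminus B_\rho$ followed by $B_\rho$. Pay for the new backward load by charging $4\ln(n+1)(\mathrm{vol}(x)+kD/n)/D$ to each $x\in B_\rho$. A vertex is charged at most $\log_2n$ times, so the total is $O(k\log^2n)$.

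Apply this recursively from diameter $nL$ until all parts are single vertices. At each of the $O(\log(nL))$ scales, at most one part straddles a given prefix cut. So the backward load across the cut is $O(k\log^2n\log(nL))$. A path crosses the cut forward at most once more than it crosses backward.
\end{proof}

\begin{lemma}\label{lem:reroute}
For every constant $\delta>0$, an optimal subgraph has a routing with congestion $1+\delta$ and cutwidth $O(k\log^3n)$.
\end{lemma}
\begin{proof}
Among all fractional routings in this subgraph, minimize $\sum_e\bigl(g_e+\Lambda(g_e-q_e)^+\bigr)$, where $\Lambda=nk/\delta$. A feasible routing on simple paths has objective at most $nk$. So the minimizer has $g_e\le q_e+\delta\le(1+\delta)q_e$. By LP duality, there are $\lambda_e\in[0,\Lambda]$ such that it uses only shortest paths for the lengths $1+\lambda_e$. Apply Lemma~\ref{lem:cutwidth} to a path decomposition.
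\end{proof}

\subsection{Completing the Proof of Theorem~\ref{thm:dir}}\label{sec:double}

Let $h=\lceil1/\eps\rceil$ and $\delta=\eps/10$, where we may assume $\eps\le1$. The graph $\cG$ consists of two copies of the input, in which arcs $e^1,e^2$ have cost $c_e$ and width $(1+\delta)q_e$. For each request $i$, add a free \emph{request arc} of width $1$ from $t_i^1$ to $s_i^2$. Let $\Pi$ consist of all pairs $(v^1,v^2)$. The request arcs form a barrier. The algorithm finds a plan of minimum price subject to
\[
f_{e^1}+f_{e^2}\le(1+\delta)q_e\ \text{ for all }e,\qquad f=1\ \text{ on all request arcs},
\]
and rounds it by Lemma~\ref{lem:round}.

\emph{Price.} Take the routing of Lemma~\ref{lem:reroute} and the chain of Lemma~\ref{lem:hit} for it. On each flow path, say of request $i$, choose a vertex $v$ that lies in the largest number of sets of the chain. Form the path in $\cG$ that follows it from $v^1$ to $t_i^1$, takes request arc $i$, and follows it from $s_i^2$ to $v^2$. These paths form $\cW$, whose load satisfies the constraints above.

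Put both copies of each vertex into the sets containing that vertex. This is a skeleton with $C=2\opt$, after shifting the index by one. Property (iii) holds by the choice of $v$. For property (ii), the interior of a subpath consists of at most two subpaths of the original path, and each has small $\omega$-weight by Lemma~\ref{lem:hit}. Ordering the first copy before the second gives cutwidth $O(k\log^3n)+k$. Lemma~\ref{lem:plan} with $\gamma=1$ now bounds the minimum price by $\tO(k^{1/2+\eps})\cdot\opt$.

\emph{Routing.} Buy each arc that has a copy in the support of $F$. Decompose the rounded flows into paths and cycles. No cycle contains a request arc. A $v^1$--$v^2$ path contains exactly one, say arc $i$, and gives a walk from $s_i$ through $v$ to $t_i$. With high probability every request receives at least $1-\delta$ units, and arc $e$ has load at most $(1+\delta)(1+2\delta)q_e$. Scaling each request to one unit gives congestion at most $1+\eps$. By Markov's inequality and repetition, the cost is $\tO(k^{1/2+\eps})\cdot\opt$ with high probability. \qed

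\section{Undirected Node-Capacitated Network Design}\label{sec:undir}

\textbf{Roadmap:} We first solve a relaxed problem, in which a source may be joined to any sink. We then combine a few such solutions to route the true pairs. We assume that a number $B$ with $\opt\le B\le2\opt$ is known; it suffices to try $0$ and the values $2^jc_v$ with $2^j\le2n$.

\subsection{Matching Sources to Sinks}

Treat the ends of the requests as distinct \emph{terminals}, even if they lie at the same node. An \emph{orientation} declares one terminal of each request a source and the other a sink.

\begin{lemma}\label{lem:oracle}
Given $k'$ of the requests and any orientation, we can find at least $0.99k'$ paths that join distinct sources to distinct sinks. Their node loads $x_v$ satisfy
\[
x_v\le3\gamma q_v,\qquad \sum_{v:x_v>0}c_v\le\beta B,\qquad \sum_v c_v\frac{(x_v-1)^+}{q_v}=O(B),
\]
where $\beta=\tO(k^{1/2+\eps}/\gamma)$.
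\end{lemma}
\begin{proof}
Pass to the directed graph, and let the widths be $\gamma$ times the capacities. Add a vertex $s^*$ with an arc to each source and a vertex $t^*$ with an arc from each sink. These \emph{terminal arcs} are free, have width $1$, and form two barriers. Let $\Pi=\{(s^*,t^*)\}$ and $h=\lceil 1/\eps\rceil$. Find a plan of value $k'$ and minimum price whose load is $1$ on terminal arcs and satisfies $\sum_vc_vf_v/q_v\le B$.

The input is undirected, so the optimal solution routes the requests in the given orientation. Cancel all cycles in the resulting $s^*$--$t^*$ flow and decompose it into paths. Its load satisfies the constraints, and a topological order shows that its cutwidth is at most $k'$. Adding $s^*$ and $t^*$ to $Z_1,\dots,Z_{r-1}$ in Lemma~\ref{lem:hit} gives a skeleton. By Lemma~\ref{lem:plan}, the minimum price is $\tO(k^\eps)(1+\sqrt k/\gamma)B$.

Apply Lemma~\ref{lem:round} with $\delta=1/200$. By Markov's inequality and repetition, we get a flow $F\le(1+\delta)U$ whose support costs at most $\beta B$, with $\sum_vc_vF_v/q_v=O(B)$ and load at least $1-\delta$ on each terminal arc. The integer capacities $\lceil F_e/(1+\delta)\rceil$ are at most $1$ on terminal arcs and admit a flow of value $0.99k'$. Take the paths of an integral maximum flow. They satisfy $x_v\le\lceil F_v\rceil$, which gives all three bounds.
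\end{proof}

\subsection{Routing Through the Matchings}

\begin{lemma}\label{lem:game}
With $O(\log^42k)$ calls to Lemma~\ref{lem:oracle}, we can route every request on a concatenation of returned paths, using each returned path at most once.
\end{lemma}
\begin{proof}
We work in phases. Suppose $k'$ requests remain, and put $\eta=1/100$. A phase maintains a multigraph $J$ on the $2k'$ terminals. It is initially empty, and each call adds one edge for each returned path. For a suitable $\lambda=\Theta(\log^22k)$, repeat the following.
\begin{enumerate}
\item Greedily route requests on edge-disjoint paths of at most $\lambda$ edges in $J$, until no other request can be added. If at least $\eta k'/\lambda$ are routed, keep them and end the phase. Otherwise this routing is only tentative.
\item Delete the used edges from a copy of $J$. Partition what remains into parts of diameter at most $\lambda$, cutting at most $\eta k'$ further edges.
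\item Color the parts red and blue so that at least half of the separated requests have terminals of different colors. Orient these requests from red to blue, and the others arbitrarily. Call Lemma~\ref{lem:oracle} and add its matching to $J$.
\end{enumerate}
Step 2 uses ball growing~\cite{LR}: a graph with $m'$ edges can be split into parts of diameter $\lambda$ by cutting $O(m'\log(m'+1)/\lambda)$ edges. This suffices as long as the phase has made $O(\log2k)$ calls, which we now prove.

Give each terminal $v$ a probability distribution $p_v$ on the terminals, initially concentrated at $v$. When an edge $vw$ is added to $J$, replace $p_v$ and $p_w$ by their average. The sum of the entropies never decreases and is at most $2k'\ln(2k')$.

Consider the partition in step 2. It cuts at most $2\eta k'$ edges of $J$, and it separates all unrouted requests, of which there are at least $(1-\eta)k'$. Let the \emph{leak} of $v$ be the mass of $p_v$ outside the part of $v$. Replay the averaging steps with this partition fixed. An edge inside a part preserves the total leak, and a cut edge raises it by at most $1$. So at most $20\eta k'$ terminals have leak above $1/10$.

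Red sources outnumber red sinks by at least $(1-\eta)k'/2$, and at most $\eta k'$ sources are unmatched. Hence at least $((1-\eta)/2-21\eta)k'\ge k'/4$ new edges join a red terminal $v$ to a blue terminal $w$, both with leak at most $1/10$. Then $p_v$ and $p_w$ have total variation distance at least $0.8$. The entropy gained on this edge is the sum of their relative entropies with respect to their average. By Pinsker's inequality, it is at least $2\cdot2(0.4)^2=0.64$. Each call thus gains $0.16k'$, and a phase makes at most $13\ln(2k')$ calls.

Each phase routes an $\eta/\lambda$ fraction of the remaining requests, so there are $O(\log^32k)$ phases.
\end{proof}

\subsection{Wrapping Up}\label{sec:wrap}

Theorem~\ref{thm:undir} follows by adding the costs and loads of all calls in Lemma~\ref{lem:game}.

For the algorithm in Theorem~\ref{thm:energy}, replace each router $u$ by copies $u_j$ for $0\le j\le\lceil\log_2k\rceil$. Copy $u_j$ has capacity $2^j$ and cost $\sigma_u+\xi_u2^{j\alpha}$. Copies of adjacent routers are adjacent. Each terminal becomes a new free node of capacity $1$, adjacent to all copies of its router. Rounding the optimal loads up to powers of two shows that $\opt$ is at most $2^\alpha$ times the optimal energy.

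Run Lemma~\ref{lem:game} and project its paths to the routers. The load of a router is at most a sum of $O(\log^52k)$ terms $x_v$, one for each copy $v$ and each call. By convexity, its energy is at most $\tO(1)$ times the sum of $c_v(1+(x_v/q_v)^\alpha)$ over the positive terms. We have $x_v/q_v\le1+(x_v-1)/q_v$ and $(x_v-1)/q_v\le3\gamma$. So by Lemma~\ref{lem:oracle}, each call contributes
\[
O\Bigl(\sum_{v:x_v>0}c_v+\gamma^{\alpha-1}\sum_vc_v\frac{(x_v-1)^+}{q_v}\Bigr)=O(\beta+\gamma^{\alpha-1})\,B.
\]
Taking $\gamma=\Theta(k^{1/(2\alpha)})$ gives the ratio $\tO(k^{(\alpha-1)/(2\alpha)+\eps})$.

\section{Hardness of Approximation}\label{sec:hard}

\textbf{Roadmap:} We encode a satisfying assignment by a tuple of polynomials. A label is the restriction of such a tuple to a few hyperplanes, so there are subexponentially many labels. We show that a modest density of agreements among labels forces a global solution, and then build a network in which every unit of flow needs an agreement.

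Fix $0<\eps<1/2$ and put $\eta=\eps/4$. Choose an integer $r\ge1$ with $2(1+\eta)^{-r}\le\eps/16$, and set $\ell=2r-1$ and $d=\ell+2$. These are constants. Consider a 3SAT formula with $n_0$ clauses, where $n_0$ is large. Let $b=O(n_0^{1/d})$ be a multiple of $3$ with $b^d\ge3n_0$, and put
\[
t=4b,\qquad N=2^{\lceil\sqrt b\rceil},\qquad s=2(t+1)^\ell .
\]
Both $t$ and $s$ are $N^{o(1)}$. Let $\F$ be a prime field with $N^{4\ell}\le|\F|\le2N^{4\ell}$, and let $H\subseteq\F$ have size $b$. In this section, the \emph{degree} of a polynomial is its maximum degree in any one variable.

\subsection{Constructing the Labels}

Place the literal occurrences at distinct points of $H^d$, with the three of each clause on a line in direction $1$. Let $\pi$ be a permutation of $H^d$ that cycles through the occurrences of each variable. Every permutation of $H^d$ can be written, in polynomial time, as a product $\pi_0\cdots\pi_{2d-2}$ in which each factor preserves all lines of one axis direction. This is the rearrangeability of Bene\v s networks~\cite{Benes}.

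The formula is satisfiable if and only if there are tables $A_0,\dots,A_{2d-2}:H^d\to\F$ meeting these constraints at every point $u$:
\begin{itemize}
\item $A_{j+1}(u)=A_j(\pi_j(u))$ for each $j$, with table indices modulo $2d-1$;
\item $A_0(u)^2=A_0(u)$;
\item the clause at $u$, if any, is satisfied by $A_0$.
\end{itemize}
There are $2d+1$ families of constraints. Each family $\kappa$ has a direction $p(\kappa)$. Its constraint at $u$ has the form $\psi_{\kappa,u}=0$, where $\psi_{\kappa,u}$ has total degree at most $3$ in the table entries on the line through $u$ in that direction.

Let $L_u$ be the Lagrange basis for $H^d$, and let $Z(y)=\prod_{a\in H}(y-a)$. Write $x[\kappa,y]$ for $x$ with coordinate $p(\kappa)$ replaced by $y$. For a tuple $P=((A_j),(Q_{\kappa,p}))$ of $d$-variate polynomials of degree at most $t$, consider the identities
\begin{equation}\label{eq:id}
\sum_{u\in H^d}L_u(x)\,\psi_{\kappa,u}\bigl((A_j(x[\kappa,y]))_{j,\ y\in H}\bigr)=\sum_{p=1}^dZ(x_p)\,Q_{\kappa,p}(x).
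\end{equation}
If they hold, then restricting to $H^d$ shows that the formula is satisfiable. Conversely, extend satisfying tables to polynomials of degree less than $b$. The left side then has degree less than $4b$ and vanishes on $H^d$, so division by the $Z(x_p)$ gives suitable $Q_{\kappa,p}$. For any tuple $P$, both sides of~\eqref{eq:id} have degree at most $4t$.

Choose $2N$ independent uniform elements of $\F$, called \emph{colors}. Half are left colors and half are right colors.

\begin{claim}\label{cl:generic}
With probability $1-o(1)$, the colors are distinct, and no nonzero polynomial of degree at most $t$ in $j\le\ell$ variables vanishes on $s$ pairwise disjoint $j$-tuples of distinct colors.
\end{claim}
\begin{proof}
A repeated color has probability at most $4N^2/|\F|$. For each $j$, there are at most $|\F|^{s/2}$ polynomials and $(2N)^{\ell s}$ choices of index tuples. By the Schwartz--Zippel lemma and independence, each combination vanishes with probability at most $(\ell t/|\F|)^s$. The union bound is $\ell\bigl((2N)^\ell\ell t/\sqrt{|\F|}\bigr)^s=o(1)$.
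\end{proof}

From now on we assume this event. Let $X_a$ be the set of points of $\F^d$ with some coordinate equal to $a$.

\begin{definition}[Label]
A \emph{label} of color $a$ is a tuple of functions on $X_a$, indexed like $P$. On each hyperplane $\{x_p=a\}$, its components must be polynomials of degree at most $t$, and it must satisfy~\eqref{eq:id} for every $\kappa$ with $p(\kappa)\ne p$. Labels of distinct colors $a,a'$ are \emph{consistent} if they agree on $X_a\cap X_{a'}$, and \emph{inconsistent} otherwise.
\end{definition}

The requirement makes sense because the points $x[\kappa,y]$ stay in the hyperplane. There are at most $|\F|^{O((t+1)^{d-1})}=\exp(O(n_0^{1-1/(2d)}))$ labels, and they can be listed in time of the same form.

\subsection{Decoding from a Sparse Set of Agreements}

\begin{lemma}\label{lem:clique}
If more than $4t$ labels of distinct colors are pairwise consistent, then the formula is satisfiable.
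\end{lemma}
\begin{proof}
The labels combine into one function on the union of their sets $X_a$. Define $P$ by interpolating it in $x_1$ from $t+1$ of the hyperplanes $\{x_1=a\}$. On any hyperplane $\{x_p=a\}$ with $p\ne1$, this function and $P$ agree for $t+1$ values of $x_1$, so they are equal. Applying the same reasoning to $x_2$, they are equal on all the hyperplanes $\{x_1=a\}$ too. So $P$ satisfies each identity~\eqref{eq:id} on more than $4t$ parallel hyperplanes, and hence everywhere.
\end{proof}

A \emph{short walk} is a sequence of labels in which consecutive ones are consistent and at most $\ell$ are interior.

\begin{lemma}\label{lem:block}
Let $u,u'$ be inconsistent labels.
\begin{enumerate}
\item[(i)] The labels consistent with both have at most $t$ different colors.
\item[(ii)] Some set of at most $\ell^2s$ colors meets the interior of every short walk from $u$ to $u'$.
\end{enumerate}
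\end{lemma}
\begin{proof}
Let $a,a'$ be their colors. The labels differ on some flat $\{x_p=a,\ x_{p'}=a'\}$ with $p\neq p'$. There, a component of their difference is a nonzero polynomial $R$ of degree at most $t$ in $d-2=\ell$ variables. For $1\le j\le\ell$, regard $R$ as a polynomial in its last $\ell-j$ variables, and fix a nonzero coefficient $R_j$, which is a polynomial in the first $j$.

Take a short walk from $u$ to $u'$ whose distinct interior colors are $a_1,\dots,a_j$. Every point of the flat whose first $j$ free coordinates are $a_1,\dots,a_j$ lies in the domain of all labels on the walk. They all agree at such points, so $R_j(a_1,\dots,a_j)=0$.

The case $j=1$ gives (i). For (ii), take a maximal family of short walks from $u$ to $u'$ with pairwise disjoint sets of interior colors. By Claim~\ref{cl:generic}, it has fewer than $s$ walks for each $j$. Its interior colors form the required set.
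\end{proof}

\begin{lemma}\label{lem:sparse}
Let $\Gamma$ be a graph on $\mu\le N^2$ labels. Suppose adjacent labels are consistent, and the neighbors of each label have distinct colors. If $\Gamma$ has more than $N^\eps\mu$ edges, then the formula is satisfiable.
\end{lemma}
\begin{proof}
Let $e(S)$ count the edges inside $S$. Pass to a nonempty vertex set maximizing $e(S)/|S|^{1+\eta}$, and now let $\mu$ denote its size. The maximum value $\tau$ is at least $N^{\eps-2\eta}=N^{\eps/2}$. Removing a vertex cannot increase the ratio, so all degrees in this subgraph are at least $D:=\tau\mu^\eta\ge N^{\eps/2}$.

\emph{Balls are large.} Forbid any set $\Phi$ of at most $D/2$ colors. Start with any single vertex $B_0$. Obtain $B_{i+1}$ from $B_i$ by adding all neighbors whose colors are not forbidden. Every vertex has at least $D/2$ such neighbors, so
\[
\tau|B_{i+1}|^{1+\eta}\ge e(B_{i+1})\ge|B_i|D/4 .
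\]
With $y_i=|B_i|/\mu$, this reads $y_{i+1}^{1+\eta}\ge y_i/4$. Iterating gives
\[
1/y_r\le4^{1/\eta}\mu^{(1+\eta)^{-r}}\le4^{1/\eta}N^{\eps/16}\le N^{\eps/8}=:\xi .
\]

\emph{Inconsistent sets are small.} Suppose $\lfloor\xi\rfloor+1$ vertices of distinct colors are pairwise inconsistent. Forbid their colors and, for each pair, the colors from Lemma~\ref{lem:block}(ii). This forbids $O(\xi^2\ell^2s)=N^{\eps/4+o(1)}\le D/2$ colors. The balls $B_r$ around these vertices each have size at least $\mu/\xi$, so two of them meet. They meet at a vertex that is not forbidden. This gives a short walk between the centers with no forbidden interior color, a contradiction.

\emph{Finding a clique.} Let $Y$ be the neighborhood of any vertex, so $Y$ has at least $D$ labels, all of distinct colors. Let $I\subseteq Y$ be a pairwise inconsistent set of maximum size. Then $|I|\le\xi$, and each label of $Y\setminus I$ is consistent with a member of $I$. By Lemma~\ref{lem:block}(i), at most $t\xi^2$ of them are consistent with two members. So for some $u\in I$, at least $(D-\xi-t\xi^2)/\xi>4t$ labels of $Y\setminus I$ are consistent with $u$ and no other member of $I$. These are pairwise consistent, since two inconsistent ones could replace $u$ and enlarge $I$. Apply Lemma~\ref{lem:clique}.
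\end{proof}

\subsection{Completing the Proofs of Theorems~\ref{thm:hard} and~\ref{thm:energy}}

The network has a node of cost $1$ and capacity $N$ for each label. A source is adjacent to all left labels, and a sink is adjacent to all right labels. Both are free and have capacity $k=N^2$, and there are $k$ requests between them. For each left color $a$, right color $a'$, and restriction $y$ of a label of color $a$ to $X_a\cap X_{a'}$, add a free \emph{connector} $(a,a',y)$ of capacity $1$. It is adjacent to all labels of color $a$ or $a'$ that restrict to $y$. The network has size $n=\exp(O(n_0^{1-1/(2d)}))$, so $k\ge2^{(\log n)^c}$ with $c=1/(2d)$.

If the formula is satisfiable, buy the $2N$ restrictions of a solution $P$ of~\eqref{eq:id}. Route one request through each of the $N^2$ connectors they determine. This has cost $2N$ and congestion $1$.

Suppose the formula is unsatisfiable, and a routing uses $\mu\le N^2$ labels. Call a connector \emph{crossing} if it is adjacent to a used left label and a used right label. Every flow path contains a crossing connector. For each crossing connector, join one such pair of labels by an edge. A label is adjacent to at most one connector for each opposite color, so Lemma~\ref{lem:sparse} applies to this graph. Hence
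\begin{equation}\label{eq:cross}
\text{at most $N^\eps\mu$ connectors are crossing, and their total load is at least $N^2$.}
\end{equation}
Thus congestion $\gamma\ge1$ forces $\mu\gamma\ge N^{2-\eps}$, and this also holds when $\mu>N^2$. On a satisfiable formula, an algorithm with $\beta\gamma\le k^{1/2-\eps}$ returns a solution with $\mu\gamma\le2N^{2-2\eps}$. It would therefore decide 3SAT in randomized time $\exp(O(n_0^{1-1/(2d)}))$. This proves Theorem~\ref{thm:hard}.

For energy, give labels $(\sigma,\xi)=(N,0)$, give connectors $(\sigma,\xi)=(0,1)$, and let the source and sink draw no power. A satisfiable formula has energy at most $3N^2$. For an unsatisfiable formula, write $\mu=yN$. If $y>N$, the energy exceeds $N^3$. Otherwise~\eqref{eq:cross} and convexity show that it is at least
\[
N\mu+\frac{N^{2\alpha}}{(N^\eps\mu)^{\alpha-1}}
=N^2\Bigl(y+\bigl(N^{1-\eps}/y\bigr)^{\alpha-1}\Bigr)\ \ge\ N^2\cdot N^{(1-\eps)(\alpha-1)/\alpha}.
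\]
The gap is at least $\frac13k^{(1-\eps)(\alpha-1)/(2\alpha)}$. Together with \S\ref{sec:wrap}, this proves Theorem~\ref{thm:energy}. \qed

\section{Conclusions}

With arbitrary node capacities, the best product of cost ratio and congestion is $\sqrt k$, up to a factor $k^\eps$ and under Hypothesis~\ref{hyp}. The poly-logarithmic guarantees of~\cite{KNPS} therefore depend on the capacities being equal. Our bounds are tight in terms of the total demand, and we have no lower bound matching the exponent of $m$ in Theorem~\ref{thm:general}. The hardness proof needs costs on nodes, so it does not apply to undirected graphs with costs and capacities only on edges. It would also be interesting to know whether the violation $1+\eps$ can be removed from Theorem~\ref{thm:dir}.

\appendix

\section{Arbitrary Demands and Routing Costs}\label{app:general}

We prove Theorem~\ref{thm:general}. Requests are now distinct pairs with demands $d_i>0$, so there are $O(m^2)$ of them. Capacities are arbitrary. The objective is the fixed cost of the arcs bought plus $\sum_ea_ex_e$, where $x_e$ is the load and $a_e\ge0$. Let $\delta$ be a small constant multiple of $\eps$.

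Guess $B$ between the fixed cost of an optimal solution and twice that cost. Buy all arcs with $c_e\le B/\sqrt m$, for at most $\sqrt mB$, and set their fixed costs to zero. The optimal solution now has at most $\sqrt m$ arcs of positive fixed cost.

Split the requests into $O(\log2\Delta)$ classes with demands in ranges $[d,2d)$. For one class, put $\nu=\delta d/m$. Discard its optimal flow paths that use an arc of capacity below $\nu$. Each request loses at most $m\nu\le\delta d_i$, so we can trim it to exactly $(1-\delta)d_i$. Build the doubled graph of \S\ref{sec:double} on the remaining arcs, measuring flow in units of $\nu$. Arc copies have width $q_e/\nu\ge1$, and request arc $i$ has width $(1-\delta)d_i/\nu\ge1$. The total value is polynomial in $m$, so some $h=O(1/\eps)$ gives $M=O(m^\eps)$.

Construct $\cW$ and its skeleton as in \S\ref{sec:double}, but without rerouting. Use the bound in terms of $N$ in Lemma~\ref{lem:plan}. It gives a plan of price $\tO(m^{1/2+\eps})B$ that saturates the request arcs. Its load on the two copies of an arc is at most the load of this class in the optimal solution.

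Solve one LP with a plan for each class. Require all request arcs to be saturated, and require the total load over all classes and both copies, in the original units, to be at most $q_e$. Minimize total price plus routing cost. The minimum is $\tO(m^{1/2+\eps})\log(2\Delta)\cdot\opt$.

Round the plans independently by Lemma~\ref{lem:round}. Part (i) bounds the expected fixed and routing costs, and part (iii) gives each request at least $(1-\delta)^2d_i$ units. In the original units, each top-level sample of any class adds at most $4q_e/T$ to arc $e$. So one Chernoff bound over all classes gives load at most $(1+\delta)q_e$. Rescaling the requests completes the proof. \qed

\section{Hardness from Label Cover}\label{app:lc}

We show that $\beta\gamma\le2^{\log^{1-\eps}n}$ is impossible for node-capacitated network design unless NP has (randomized) quasi-polynomial algorithms. By the PCP and parallel repetition theorems~\cite{Raz}, the following is hard under that assumption for every $\eps'>0$. Given a biregular projection game $(L,R,E)$ of size $n'$, decide whether its value is $1$ or at most $s=2^{-\log^{1-\eps'}n'}$.

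Create $k=|E|$ requests between a source and a sink. The source is adjacent to a free node of capacity $\deg(u)$ for each $u\in L$. That node is adjacent to the labels of $u$, each of cost $1/|L|$. The labels of each $v\in R$ cost $1/|R|$ and are adjacent to the sink. For each edge $uv$ and label $y$ of $v$, add a free connector of capacity $1$. It is adjacent to $y$ and to the labels of $u$ that project to $y$. The source and sink are free, and they and the labels have capacity $k$. A satisfying labeling gives a solution of cost $2$.

Suppose the value is at most $s$, and take a solution of cost at most $2\beta$ and congestion $\gamma$. Put $\rho=s^{-1/5}$. Call $u\in L$ heavy if more than $\rho$ of its labels are bought, and $v\in R$ heavy if more than $\rho^2$ are. A simple flow path that enters through $u$ first reaches a right label through a connector of some edge $uv$, and this connector has bought labels on both sides. If $u$ is light, each edge at $u$ has at most $\rho$ such connectors. There are three cases.
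\begin{itemize}
\item Heavy left vertices form at most a $2\beta/\rho$ fraction of $L$, and admit at most $2\beta\gamma k/\rho$ flow.
\item At most $2\beta k/\rho^2$ edges have $u$ light and $v$ heavy. They carry at most $2\beta\gamma k/\rho$ flow.
\item At most $\rho^3sk$ edges have two light ends and such a connector, as one sees by giving each light vertex a random bought label. They carry at most $\gamma\rho^4sk=\gamma k/\rho$ flow.
\end{itemize}
The total flow is $k$, so $\beta\gamma\ge\rho/5$. Taking $\eps'<\eps$ gives the claim.

\begin{thebibliography}{99}\small
\bibitem{AAZ} M.~Andrews, S.~Antonakopoulos and L.~Zhang. Minimum-cost network design with (dis)economies of scale. FOCS 2010.
\bibitem{Anto} S.~Antonakopoulos. Approximating directed buy-at-bulk network design. WAOA 2010.
\bibitem{AIK} A.~Antoniadis, S.~Im, R.~Krishnaswamy, B.~Moseley, V.~Nagarajan, K.~Pruhs and C.~Stein. Hallucination helps: energy efficient virtual circuit routing. SODA 2014.
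\bibitem{Barriers} Approximation barriers for directed Steiner tree, Santa Claus, and unrelated machine makespan. arXiv:2612.30711, 2026.
\bibitem{Baste} J.~Baste, L.~De Meyer, U.~Giocanti, E.~Objois and T.~Picavet. A polynomial bound on the pathwidth of graphs edge-coverable by $k$ shortest paths. arXiv:2510.02901, 2025.
\bibitem{Benes} V.~E.~Bene\v s. \emph{Mathematical Theory of Connecting Networks and Telephone Traffic}. Academic Press, 1965.
\bibitem{BS} E.~Ben-Sasson and M.~Sudan. Short PCPs with polylog query complexity. \emph{SIAM J. Comput.}, 2008.
\bibitem{CFLP} R.~Carr, L.~Fleischer, V.~Leung and C.~Phillips. Strengthening integrality gaps for capacitated network design and covering problems. SODA 2000.
\bibitem{CCKK} D.~Chakrabarty, C.~Chekuri, S.~Khanna and N.~Korula. Approximability of capacitated network design. IPCO 2011.
\bibitem{CKLN} D.~Chakrabarty, R.~Krishnaswamy, S.~Li and S.~Narayanan. Capacitated network design on undirected graphs. APPROX 2013.
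\bibitem{Charikar} M.~Charikar, C.~Chekuri, T.~Cheung, Z.~Dai, A.~Goel, S.~Guha and M.~Li. Approximation algorithms for directed Steiner problems. \emph{J. Algorithms}, 1999.
\bibitem{CEGS} C.~Chekuri, G.~Even, A.~Gupta and D.~Segev. Set connectivity problems in undirected graphs and the directed Steiner network problem. \emph{ACM Trans. Algorithms}, 2011.
\bibitem{CHKS} C.~Chekuri, M.~Hajiaghayi, G.~Kortsarz and M.~Salavatipour. Approximation algorithms for nonuniform buy-at-bulk network design. \emph{SIAM J. Comput.}, 2010.
\bibitem{CE} D.~Coppersmith and M.~Elkin. Sparse sourcewise and pairwise distance preservers. \emph{SIAM J. Discrete Math.}, 2006.
\bibitem{DM} I.~Dinur and P.~Manurangsi. ETH-hardness of approximating 2-CSPs and directed Steiner network. ITCS 2018.
\bibitem{DFPT} M.~Dumas, F.~Foucaud, A.~Perez and I.~Todinca. On graphs coverable by $k$ shortest paths. arXiv:2206.15088, 2022.
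\bibitem{EKLS} Y.~Emek, S.~Kutten, R.~Lavi and Y.~Shi. Approximating generalized network design under (dis)economies of scale with applications to energy efficiency. \emph{J. ACM}, 2020.
\bibitem{EKS} G.~Even, G.~Kortsarz and W.~Slany. On network design problems: fixed cost flows and the covering Steiner problem. \emph{ACM Trans. Algorithms}, 2005.
\bibitem{GH} I.~Gholami and M.~Hajiaghayi. Nonuniform buy-at-bulk network design: tight approximation and LP integrality gap. arXiv:2611.06894, 2026.
\bibitem{HKKN} M.~Hajiaghayi, R.~Khandekar, G.~Kortsarz and Z.~Nutov. Combinatorial algorithms for capacitated network design. arXiv:1108.1176, 2011.
\bibitem{IPZ} R.~Impagliazzo, R.~Paturi and F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.}, 2001.
\bibitem{KKOV} R.~Khandekar, S.~Khot, L.~Orecchia and N.~Vishnoi. On a cut-matching game for the sparsest cut problem. Technical report, UC Berkeley, 2007.
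\bibitem{KRV} R.~Khandekar, S.~Rao and U.~Vazirani. Graph partitioning using single commodity flows. \emph{J. ACM}, 2009.
\bibitem{KNPS} R.~Krishnaswamy, V.~Nagarajan, K.~Pruhs and C.~Stein. Cluster before you hallucinate: node-capacitated network design and energy efficient routing. STOC 2014; arXiv:1403.6207.
\bibitem{Krumke} S.~Krumke, H.~Noltemeier, S.~Schwarz, H.-C.~Wirth and R.~Ravi. Flow improvement and network flows with fixed costs. \emph{Operations Research Proceedings}, 1998.
\bibitem{LR} T.~Leighton and S.~Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. \emph{J. ACM}, 1999.
\bibitem{LRS} W.~Lochet, M.~S.~Ramanujan and S.~Saurabh. Directed disjoint shortest paths via guillotine cuts. arXiv:2611.36548, 2026.
\bibitem{MW84} T.~Magnanti and R.~Wong. Network design and transportation planning: models and algorithms. \emph{Transportation Science}, 1984.
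\bibitem{MRS} P.~Manurangsi, A.~Rubinstein and T.~Schramm. The strongish planted clique hypothesis and its consequences. ITCS 2021.
\bibitem{NW} V.~Nagarajan and L.~Wang. Online generalized network design under (dis)economies of scale. SODA 2021.
\bibitem{PS} A.~Polishchuk and D.~Spielman. Nearly-linear size holographic proofs. STOC 1994.
\bibitem{RT87} P.~Raghavan and C.~Thompson. Randomized rounding. \emph{Combinatorica}, 1987.
\bibitem{Raz} R.~Raz. A parallel repetition theorem. \emph{SIAM J. Comput.}, 1998.
\bibitem{RS} R.~Raz and S.~Safra. A sub-constant error-probability low-degree test, and a sub-constant error-probability PCP characterization of NP. STOC 1997.
\bibitem{Seymour} P.~Seymour. Packing directed circuits fractionally. \emph{Combinatorica}, 1995.
\bibitem{Tomon} I.~Tomon. Robust (rainbow) subdivisions and simplicial cycles. \emph{Advances in Combinatorics}, 2024.
\bibitem{Zel} A.~Zelikovsky. A series of approximation algorithms for the acyclic directed Steiner tree problem. \emph{Algorithmica}, 1997.
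\end{thebibliography}

\end{document}
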